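\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hp}{{\mathbb H}}
\newcommand{\Dk}{{\mathbb D}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Type-II limits of Ricci flow on quasiprojective manifolds}
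\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a K\"ahler-Ricci flow of complete cusp metrics on the complement
of a simple normal crossing divisor, whose cohomology class vanishes at
a finite time. We show that every type-II rescaling limit is a gradient
steady soliton, which answers a question of Lott and Zhang. No symmetry
or curvature sign is assumed. When the divisor is smooth, we prove a
noncollapsing estimate at the scale of the soliton, and obtain a
possibly singular limit that is not Ricci-flat. We also find a
topological condition under which the curvature blows up faster than
any power.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the shape of a finite-volume K\"ahler-Ricci flow
just before it becomes extinct. We begin with the general problem about
singularities that lies behind it.

Let $g(t)$ be a complete Ricci flow, with bounded curvature on compact
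time intervals, which first becomes singular at a time $T<\infty$. One
calls the singularity {\em type-II} when $(T-t)\sup|\Rm|$ is unbounded.
Hamilton showed how to rescale such a flow about points of almost
maximal curvature so as to obtain an eternal solution \cite{Hamilton2}.
We call this a {\em type-II limit}. One would like to know that it is a
gradient steady soliton, i.e.\ that $\Ric+\nabla^2f=0$ for some function
$f$. Theorems of Hamilton \cite{Hamilton1} and Cao \cite{Cao2} give this
conclusion for simply connected limits with positive curvature operator,
or positive bisectional curvature, whose scalar curvature attains its
maximum. They rest on Harnack inequalities that need the curvature sign.

The basic example is a complete metric on $\R^2$ with a hyperbolic cusp.
Its area goes to zero in finite time. By work of Daskalopoulos with
Hamilton, del Pino and Sesum \cite{DH,DdP,DS}, for suitable initial data
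the curvature blows up like $(T-t)^{-2}$ and the type-II limit is the
cigar soliton.

Lott and Zhang \cite{LZ} found the higher-dimensional version of this
example. Let $\Xb$ be a compact connected K\"ahler manifold of complex
dimension $n$, let $D=\sum_{i=1}^kD_i$ be a nonempty divisor with simple
normal crossings, and put $X=\Xb-D$. They considered the flow
$\partial_t\omega=-\Ric(\omega)$ on $X$, starting from a metric with
{\em superstandard spatial asymptotics}. Such a metric looks like $c_i$
times a hyperbolic cusp transverse to $D_i$; we recall the definition in
Section \ref{potential}. They proved that if
\begin{equation}\label{extinct}
[\omega(0)]+2\pi T[K_{\Xb}+D]=0
\end{equation}
for some $T\in(0,\infty)$, then the flow exists on $[0,T)$ and has a
type-II singularity at time $T$. They asked whether the type-II limit
must be a gradient steady soliton.

Later papers have dealt with spatial asymptotic expansions \cite{RZ},
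more general cusp metrics \cite{CLS}, and the creation of cusps from
singular initial data \cite{DGL}. We do not know of a published result
on the soliton question when $n\ge2$. On a {\em compact} K\"ahler
manifold, Jian and Song recently proved that the scalar curvature is
$O((T-t)^{-1})$ at any finite-time singularity \cite{JS}, extending
Perelman's estimate for Fano manifolds \cite{ST}. Type-II limits are then
Ricci-flat. The cigar shows that this fails in the presence of cusps.

We need one definition. Given $t_j\to T$ and $Q_j\to\infty$, put
$g_j(s)=Q_j\,g(t_j+Q_j^{-1}s)$. A {\em rescaling limit} is a
K\"ahler-Ricci flow on a connected manifold $M$, over an open time
interval, which is the $C^\infty_{loc}$-limit of pullbacks of $(g_j,J)$
by local diffeomorphisms from an exhaustion of $M$ to $X$. Completeness is
not required. This covers pointed Cheeger-Gromov limits. It also covers
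collapsed limits, taken on local covers or as \'etale groupoids
\cite{Lott}; in the latter sense a type-II limit always exists.

\begin{theorem}\label{main}
Let $\omega(0)$ have superstandard spatial asymptotics, with constants
$\{c_i\}_{i=1}^k$, and assume (\ref{extinct}). Put
$A=2\sum_{i=1}^k(c_i+T)$.\\
1. Every type-II limit is a gradient steady K\"ahler-Ricci soliton. More
generally, on any rescaling limit for which
$Q_j(T-t_j)^2\to\Lambda\in(0,\infty]$, there is a function $f$ with
\begin{equation}\label{soliton}
\Ric+\nabla^2f=0,\qquad R+|\nabla f|^2=A/\Lambda .
\end{equation}
2. If $D$ is smooth then there are points $x_t\in X$ with the following
property. For any $t_j\to T$, the flows rescaled by $(T-t_j)^{-2}$ and
based at $(x_{t_j},t_j)$ have a subsequence that converges, in Bamler's
$\mathbb F$-sense, to a noncollapsed limit. Its singular set has
codimension at least four. Its regular part is a gradient steady
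K\"ahler-Ricci soliton which is not Ricci-flat.\\
3. Suppose that $D$ is smooth, that $-[K_{\Xb}+D]$ is a positive multiple
of $[D]$, and that $X$ is not homotopy equivalent to a CW complex of
dimension less than $n$. Then
$\lim_{t\to T}(T-t)^N\sup_X|\Rm|=\infty$ for every $N$, and every type-II
limit is Ricci-flat.
\end{theorem}

For $U(n)$-invariant metrics on $\C^n$, part 1 implies convergence to
Cao's soliton \cite{Cao1}, as was suggested in \cite{LZ}; see Example
\ref{caoexample}. Part 3 applies to the complement of any smooth
hypersurface of degree $2\le d\le n$ in $\C P^n$. There the flow has two
different scales, one for the soliton of part 2 and a much smaller one for
the type-II limit.

We now outline the proof, starting with the most general ingredient.
A real function $u$ on a K\"ahler manifold generates a Killing field
$J\nabla u$ exactly when its $(2,0)$-Hessian $\nabla^{2,0}u$ vanishes.
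Theorem \ref{mono} says that if $u$ solves the heat equation along a
K\"ahler-Ricci flow, then
\[
\frac{d}{dt}\int|\nabla^{2,0}u|^2e^\lambda\omega^n\le
\int\left(\partial_t\lambda+\tfrac12|\nabla\lambda|^2-R\right)
|\nabla^{2,0}u|^2e^\lambda\omega^n .
\]
The only curvature term is the scalar curvature, and it has the good
sign. Hence an approximate symmetry can be carried all the way to a
singular time. The idea of evolving approximate Killing fields is due to
Brendle \cite{Brendle1,Brendle2}; see \cite{CF} for K\"ahler solitons.
Those papers use positive curvature. We use instead the Dolbeault
complex of the tangent bundle, which also underlies the linear stability
results in \cite{DWW,LT,NO}.

In Section \ref{potential} we introduce a Ricci potential $v$ and the
function $H=(T-t)^2R+|\nabla v|^2-n(T-t)$, which satisfies
$(\partial_t-\Delta)H=-|\nabla^{2,0}v|^2$. Quantities of this kind appear
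in \cite{ST,Zhang}. To get a soliton at arbitrary points and times, we
must rule out any loss in $H$ just before the time in question.

Theorem \ref{location} shows that the conjugate heat kernel based at a
late time is concentrated, at a fixed earlier time, far out in all of the
cusps at once. There the circle rotations are isometries up to a rapidly
decaying error. In Theorem \ref{persist} we show that their Hamiltonians,
evolved by the heat equation, remain Killing potentials up to an error
smaller than any power of $T-t$. The potential $v$ is close to a linear
combination of these Hamiltonians, and this gives part 1.

For part 2, Perelman's noncollapsing theorem is not enough, since it only
bounds the entropy below by $\log(T-t)-C$. We show that the approximate
Killing field forces the entropy to increase at a definite rate as the
scale decreases. The total gain exactly cancels the logarithm. Part 3
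comes from applying Morse theory to an almost invariant K\"ahler
potential.

Several problems remain. We do not treat singular times at which the
limiting cohomology class is nonzero. We expect part 2 to hold when $D$
has crossings. Finally, we do not classify the limit solitons; it is
natural to ask whether they are determined by $(\Xb,D)$ and the numbers
$c_i+T$.

\section{Conventions}

We write $\omega=\sqrt{-1}g_{p\bar q}dz^p\wedge d\bar z^q$ and use the
Riemannian metric $g=2\omega(\cdot,J\cdot)$. Then
$\partial_tg=-2\Ric$, the Laplacian is $\Delta=\Tr_\omega\ddb$, and the
scalar curvature is $R=\Tr_\omega\Ric(\omega)$. Subscripts $p,q$ denote
covariant derivatives in a unitary frame, and repeated indices are summed.
For real $u$ we have $|\nabla u|^2=u_pu_{\bar p}$, and we put
$|\nabla^{2,0}u|^2=u_{pq}u_{\bar p\bar q}$.

Put $\square=\partial_t-\Delta$ and call $u$ {\em caloric} if
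$\square u=0$. If $u$ is real and caloric, and $w$ is any function, then
\begin{gather}
\square(u_{\bar p}w_p)=u_{\bar p}(\square w)_p
-u_{\bar p\bar q}w_{pq}-u_{q\bar p}w_{p\bar q},\label{boch1}\\
\square\Delta u=R_{p\bar q}u_{q\bar p},\qquad
\square R=R_{p\bar q}R_{q\bar p}.\label{boch2}
\end{gather}
In particular $\square|\nabla u|^2=-2|\nabla^2u|^2\le-|\nabla^{2,0}u|^2$,
the function $|\nabla u|$ is a subsolution, and $R\ge-C$.

Let $K(x,t;y,s)$ be the heat kernel. Given a basepoint $(x,t)$ and
$s<t$, put $\theta=t-s$ and
\[
\E_sw=\int_Xw(y,s)K(x,t;y,s)\,\dvol_s(y).
\]
Then $\frac{d}{ds}\E_sw=\E_s\square w$, and $\E_sw\to w(x,t)$ as $s\to t$.
We apply this to functions that grow at most exponentially in space,
along with their derivatives, on compact time intervals. The Gaussian
decay of $K$ justifies the integrations by parts.

Write $K=(4\pi\theta)^{-n}e^{-F}$. The Nash entropy and Perelman's entropy
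are
\[
\NN_{x,t}(\theta)=\E_sF-n,\qquad
\WW(\theta)=\NN_{x,t}(\theta)+\theta\E_s(|\nabla F|^2+R)-n .
\]
From \cite[Sections 3 and 9]{Perelman} and \cite[Section 5]{Bamler1},
$\NN_{x,t}$ is nonincreasing and $\WW\le\NN_{x,t}\le0$. Hence
$\E_sR\le n/\theta$. Moreover,
\begin{gather}
\WW'(\theta)=-2\theta\E_s\left|\Ric+\nabla^2F-\frac{g}{2\theta}\right|^2,
\label{Wmono}\\
\theta(2\Delta F-|\nabla F|^2+R)+F-2n\le0.\label{harnack}
\end{gather}
The Hein-Naber inequality \cite{HN} is
\begin{equation}\label{poincare}
\E_sw^2-(\E_sw)^2\le2\theta\E_s|\nabla w|^2 .
\end{equation}
By \cite[Proposition 3.12 and Theorem 7.2]{Bamler1}, there is a point $z$
such that
\begin{equation}\label{gauss}
\E_sd_s(z,\cdot)^2\le C\theta,\qquad
K(x,t;y,s)\le\frac{C}{\theta^{n}}
\exp\left(-\NN_{x,t}(\theta)-\frac{d_s(z,y)^2}{9\theta}\right).
\end{equation}
By \cite[Theorems 5.9 and 8.1]{Bamler1}, the function
$\NN^*(x,t)=\NN_{x,t}(t)$ satisfies
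\begin{equation}\label{nash}
|\nabla\NN^*|\le Ct^{-1/2},\qquad
-\frac nt\le\square\NN^*\le0,\qquad
\vol_tB_t(x,\sqrt t)\le Ct^ne^{\NN^*(x,t)}.
\end{equation}
The constants depend only on $n$, $T$ and a lower bound for $R$. These
results, and the compactness and structure theory of
\cite{Bamler2,Bamler3}, hold for complete flows with bounded curvature on
compact time intervals \cite[Appendix A]{Bamler4}; see also \cite{CMZ}.

The letter $C$ denotes a constant that may change from line to line. It
never depends on the basepoint $(x,t)$.

\section{Monotonicity result}

In this section the underlying complex manifold is arbitrary. We prove the
monotonicity formula, along with an inequality that supplies weights for
it.

\begin{theorem}\label{mono}
Let $\omega(t)$ be a complete K\"ahler-Ricci flow with bounded curvature
on a compact time interval. Let $u$ be a real caloric function whose
covariant derivatives of orders one through four are bounded. Let
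$\lambda$ be a smooth function with $\nabla\lambda$ and
$\partial_t\lambda$ bounded, and with $e^\lambda$ integrable. Then
\[
\frac{d}{dt}\int|\nabla^{2,0}u|^2e^\lambda\omega^n\le
\int\left(\partial_t\lambda+\tfrac12|\nabla\lambda|^2-R\right)
|\nabla^{2,0}u|^2e^\lambda\omega^n .
\]
\end{theorem}

\begin{proof}
Put $V^p=g^{p\bar q}u_{\bar q}$ and $h=\overline\partial V$. In a unitary
frame $h^p_{\bar q}=u_{\bar p\bar q}$, which is symmetric in $p$ and $q$.
Put $W^p=\nabla_qh^p_{\bar q}$. Commuting derivatives gives
\[
W^p=(\Delta u)_{\bar p}+R_{q\bar p}u_{\bar q}=\partial_tV^p .
\]
As $\overline\partial$ is independent of time,
$\partial_th=\overline\partial W$.

Choose the frame so that $\Ric$ is diagonal, with eigenvalues $r_p$. The
variation of the metric contributes
$\sum_{p,q}(r_q-r_p)|h^p_{\bar q}|^2$ to $\partial_t|h|^2$. This vanishes
by the symmetry of $h$. Hence
$\partial_t|h|^2=2\re(u_{pq}\nabla_{\bar q}W^p)$. Integrating by parts,
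\[
\int(\partial_t|h|^2)e^\lambda\omega^n
=-2\int\left(|W|^2+\re(W^pu_{pq}\lambda_{\bar q})\right)e^\lambda\omega^n
\le\frac12\int|h|^2|\nabla\lambda|^2e^\lambda\omega^n .
\]
It remains to use $\partial_t\omega^n=-R\omega^n$.
\end{proof}

The next lemma concerns Perelman's weighted scalar curvature.

\begin{lemma}\label{super}
If $u$ is real and caloric, and $b\in\R$, then
$\square(R+2b\Delta u-b^2|\nabla u|^2)\ge0$.
\end{lemma}

\begin{proof}
By (\ref{boch1}) and (\ref{boch2}), the left-hand side is
$\sum_{p,q}|R_{p\bar q}+bu_{p\bar q}|^2+b^2|\nabla^{2,0}u|^2$.
\end{proof}

\section{The Ricci potential}\label{potential}

From here on we assume the hypotheses of Theorem \ref{main}. In this
section we define the functions $v$ and $H$, and compute their limits at
spatial infinity. Put
\[
\tau=T-t,\qquad a_i(t)=2(c_i+t),\qquad a_i=a_i(T),
\]
so that $A=\sum_ia_i$.

Let $\sigma_i$ be a defining section for the irreducible component $D_i$.
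Put $\rho_i=\log|\sigma_i|^{-2}$, with the Hermitian metric scaled so that
$\rho_i\ge2$. For a set $I$ of indices put $D_I=\bigcap_{i\in I}D_i$, with
$D_\emptyset=\Xb$. Put $Z=D_1\cap\dots\cap D_k$. An {\em adapted chart} is
a coordinate polydisk $\Dk^n$, relatively compact in a larger one, in which
each component of $D$ that appears is a coordinate hyperplane. We write
$z^i$ for the coordinate that defines $D_i$.

We recall the asymptotic conditions of \cite[Sections 6 and 8]{LZ}. Take
an adapted chart that meets exactly the components $D_i$ with $i\in I$.
Lift to $\Hp^{|I|}\times\Dk^{n-|I|}$ by $z^i=e^{\sqrt{-1}w^i}$, where
$\Hp$ is the upper half plane, and pull back by the dilations
$w^i\mapsto r_iw^i$. A metric has {\em standard} asymptotics if, as all of
the $r_i$ go to infinity, its pullbacks converge smoothly on compact sets
to
\begin{equation}\label{standard}
-\sum_{i\in I}2c_i\ddb\log\im w^i+\omega_I .
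\end{equation}
Here $c_i>0$, and $\omega_I$ is a complete K\"ahler metric on
$D_I-\bigcup_{j\notin I}D_j$. The asymptotics are {\em superstandard} if in
addition the metric equals $\eta+\ddb(\psi-\sum_i2c_i\log\rho_i)$, with
$\eta$ smooth and closed on $\Xb$, and $\psi$ bounded. Its cohomology class
is then $[\eta]$. By \cite[Theorem 7.1]{LZ}, for $t<T$ the metric
$\omega(t)$ has standard asymptotics with constants $c_i+t$, and each
$\omega_I(t)$ is a K\"ahler-Ricci flow.

The class $[\omega(0)]$ is K\"ahler \cite[Theorem 6.6]{LZ}, so
$L=-(K_{\Xb}+D)$ is ample by (\ref{extinct}). The following consequence is
known \cite{Fujita}.

\begin{lemma}\label{strata}
Each $D_I$ is nonempty and connected.
\end{lemma}

\begin{proof}
For $i\ne j$ we have $-D_i-D_j=K_{\Xb}+(D-D_i-D_j)+L$. This line bundle has
vanishing $\operatorname{H}^1$ by \cite{Norimatsu}, so $D_i\cup D_j$ is
connected. By adjunction, the same argument applies to the pair
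$(D_1,(D-D_1)|_{D_1})$. Thus any two irreducible components of its boundary
meet, and so the smooth divisor $D_1\cap D_j$ is connected. Now use
induction on the dimension.
\end{proof}

Call a tensor on $X$ {\em tame} if it and each of its covariant derivatives
are bounded, uniformly on compact time intervals in $[0,T)$. Examples are
smooth functions on $\Xb$, the forms $d\log\rho_i$, and the curvature tensor.

Choose a smooth volume form $\overline\Omega$ on $\Xb$ such that, with
$\Omega=\overline\Omega/\prod_i|\sigma_i|^2$, the form
$\chi=-\ddb\log\Omega$ extends to a K\"ahler form on $\Xb$. Its class is
$2\pi[L]$. We can write $\omega(0)=T\chi+\ddb\varphi(0)$, where
$\varphi(0)+\sum_i2c_i\log\rho_i$ is bounded. Define $\varphi(t)$ by
$\dot\varphi=\log(\omega^n/\Omega)$. Then
\begin{equation}\label{phi}
\omega=\tau\chi+\ddb\varphi,\qquad
\ddot\varphi=-R,\qquad\square\dot\varphi=-\Tr_\omega\chi .
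\end{equation}
The functions $\dot\varphi+2\sum_i\log\rho_i$ and
$\varphi+\sum_ia_i(t)\log\rho_i$ are tame. At time zero this follows from
(\ref{standard}) and Schauder estimates on the lifted charts. At later
times it follows from $\ddot\varphi=-R$.

Put
\[
v=\tau\dot\varphi+\varphi-n\tau,\qquad
H=\tau^2R+|\nabla v|^2-n\tau .
\]
Then $v+\sum_ia_i\log\rho_i$ is tame. From (\ref{phi}),
\begin{equation}\label{veq}
\square v=0,\qquad \tau\Ric(\omega)+\ddb v=\omega .
\end{equation}
Since $v_{p\bar q}v_{q\bar p}=n-2\tau R+\tau^2R_{p\bar q}R_{q\bar p}$,
equations (\ref{boch1}) and (\ref{boch2}) give
\begin{equation}\label{Heq}
\square H=-|\nabla^{2,0}v|^2 .
\end{equation}
By the maximum principle, on $X\times[0,T)$ we have
\begin{equation}\label{basic}
|\nabla v|\le C,\qquad|R|\le C\tau^{-2},\qquad|\Delta v|\le C\tau^{-1}.
\end{equation}
The bound on $R$ is the analog of Zhang's bound in the compact case
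\cite{Zhang}.

\begin{lemma}\label{asymp}
Fix $t\in[0,T)$.\\
1. In an adapted chart, $\rho_iz^i\frac{\partial\varphi}{\partial z^i}$ is
tame. As $z^i\to0$, it tends uniformly to $a_i(t)$ and its gradient tends
uniformly to zero.\\
2. There is a constant $C_0$, independent of $t$, so that in some
neighborhood of $Z$ (which may depend on $t$),
\[
\Big|\nabla\Big(v+\sum_ia_i\log\rho_i\Big)\Big|^2\le C_0\tau,\qquad
|H-A|\le C_0\tau,\qquad|\nabla\log\rho_i|^2\le C_0 .
\]
\end{lemma}

\begin{proof}
Let $\psi$ be either $\varphi+\sum_ja_j(t)\log\rho_j$ or
$v+\sum_ja_j\log\rho_j$. Take a sequence of points of $X$ that converges to
a point of $D$, and dilate so that their $\Hp$-coordinates converge to
$\sqrt{-1}$. A subsequence of the pullbacks of $\psi$ converges smoothly to
a bounded function $\psi_\infty$. The periods in the variables $\re w^i$
go to zero, so $\psi_\infty$ is independent of these variables. By
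(\ref{standard}), (\ref{phi}) and (\ref{veq}), it is harmonic on each copy
of $\Hp$. Thus it is a bounded affine function of each $\im w^i$, and so it
is independent of the $w^i$. This proves part 1.

Now take the second choice of $\psi$, and let the points converge to $Z$.
Use the same dilation factors in finitely many charts that cover $Z$. After
dilation, the transition maps converge to the identity on the
$\Hp$-factors. Hence the limits fit together to give a function $v_Z$ on
the compact manifold $Z$, with
$\tau\Ric(\omega_Z)+\ddb v_Z=\omega_Z$. In particular, $\omega_Z(t)$ is a
K\"ahler-Ricci flow in the class $2\pi\tau c_1(Z)$. Perelman's estimates
\cite{ST} bound the scalar curvature of $\omega_Z/\tau$ and the gradient of
its Ricci potential $v_Z/\tau$. That is,
$\tau^2|R_Z|+|\nabla v_Z|^2\le C\tau$. Along our sequence,
$|\nabla\log\rho_i|^2$ tends to $1/a_i(t)$, and $H$ tends to a value of
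\[
\tau^2\Big(R_Z-\sum_i\frac1{c_i+t}\Big)+\sum_i\frac{a_i^2}{a_i(t)}
+|\nabla v_Z|^2-n\tau=A+O(\tau).
\]
This proves part 2.
\end{proof}

\section{Location of the heat kernel}

In this section we determine how far out in the cusps the conjugate heat
kernel lies. Let $\ell_i$ be the caloric function given by
$\ell_i(x,t)=\E_0\log\rho_i$. Then $\ell_i-\log\rho_i$ is tame, and
$|\nabla\ell_i|\le C$ on $X\times[0,T)$.

\begin{theorem}\label{location}
Put $b_i=\log\max(\rho_i,\tau^{-1})$. Then $|\ell_i-b_i|\le C$ on
$X\times[0,T)$.
\end{theorem}

\begin{proof}
We may assume that $\tau$ is small. We first show that
\begin{equation}\label{phiupper}
\varphi\le-\sum_ia_i(t)b_i+C .
\end{equation}
Integrating $\ddot\varphi\le C$ twice gives the weaker bound
\begin{equation}\label{weak}
\varphi\le-\sum_ia_i(t)\log\rho_i+C .
\end{equation}
Fix $t$. Choose $x_0\in X$ at which $\varphi+\sum_ia_i(t)b_i$ is within
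$\tau$ of its supremum, which is finite by (\ref{weak}). It is enough to
prove (\ref{phiupper}) at $x_0$. Put $I=\{i:\rho_i(x_0)\ge\tau^{-1}\}$. If
$I$ contains every index then (\ref{weak}) suffices, so suppose that it
does not.

The function $\psi=(\varphi-\varphi(x_0))/\tau$ satisfies
$\ddb\psi\ge-\chi$, and extends to a $\chi$-plurisubharmonic function on
$\Xb$ which is $-\infty$ on $D$. Suppose that
$\rho_i(y)\ge\rho_i(x_0)-C$ for all $i\in I$. Then
$b_j(y)\ge b_j(x_0)-C\tau$ for all $j$. By the choice of $x_0$, we get
$\psi(y)\le C'$.

Fix finitely many adapted charts, one of them centered on $Z$, whose
half-size polydisks cover $D_I$. By a {\em slice} we mean a subset of a
chart on which the coordinates $z^i$, $i\in I$, are constant. Along a
slice, each $\rho_i$ with $i\in I$ varies by at most $C$. Since $\tau$ is
small, $x_0$ lies in a half-size polydisk. On the slice through $x_0$ we
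have $\psi\le C$ and $\psi(x_0)=0$. The submean value inequality then
bounds the $L^1$-norm of $\psi$ on the half-size slice. Hence any
half-size polydisk that overlaps the present one along $D_I$ contains a
point of the slice at which $\psi\ge-C$. We repeat the argument from that
point. By Lemma \ref{strata}, after a bounded number of steps we reach a
slice in the chart centered on $Z$, on which $\psi\le C$, and whose
half-size polydisk contains a point with $\psi\ge-C$.

On this last slice, add a bounded potential for $\chi$ to $\psi$. The
supremum of the sum over the polydisk of radius $r$ is convex in $\log r$,
so it is at least $-C\log(1/r)$ for $r\le\frac12$. Taking
$r=e^{-1/\tau}$, we find $y\in X$ with $\psi(y)\ge-C/\tau$, with
$\rho_j(y)\ge\tau^{-1}$ for $j\notin I$, and with
$\rho_i(y)\ge\rho_i(x_0)-C$ for $i\in I$. Then
$\varphi(x_0)\le\varphi(y)+C$. Applying (\ref{weak}) at $y$ proves
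(\ref{phiupper}).

Now put $\delta_i=\ell_i-b_i$ and $P=-\dot\varphi-2\sum_j\ell_j$. The
function $P$ is bounded at time zero and $\square P=\Tr_\omega\chi>0$, so
$P\ge-C$. The function $v+\sum_ja_j\ell_j$ is caloric and is bounded at time
zero, so it is uniformly bounded. By the definition of $v$ and
(\ref{phiupper}),
\begin{equation}\label{Pbound}
-C\le\tau P=\varphi+\sum_ja_j(t)\ell_j+O(1)\le\sum_ja_j(t)\delta_j+C .
\end{equation}
Choose $B>0$ with $\ddb\rho_i\le B\chi$. Then $\square(\rho_i+BP)\ge0$, so
Jensen's inequality gives
\[
e^{\ell_i}\le\E_0\rho_i\le\rho_i+BP+C .
\]
Divide by $e^{b_i}$ and use (\ref{Pbound}). We obtain
$e^{\delta_i}\le C(1+\max(0,\delta_1,\dots,\delta_k))$ for each $i$. Hence
the $\delta_i$ are bounded above. By (\ref{Pbound}) they are then bounded
below.
\end{proof}

\begin{corollary}\label{conc}
1. Fix $t_0<T$ and a neighborhood $U$ of $Z$ in $\Xb$. Then
$\E_{t_0}1_{X-U}\to0$ as $t\to T$, uniformly in $x$.\\
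2. If $t>T/2$ and $\theta\le t$ then
$\NN_{x,t}(\theta)\ge-\sum_j\ell_j(x,t)-C$.
\end{corollary}

\begin{proof}
With respect to $\E_{t_0}$, the function $\ell_i$ has mean
$\ell_i(x,t)\ge\log\tau^{-1}-C$. Its variance is bounded, by
(\ref{poincare}). Since $\min_i\ell_i(\cdot,t_0)$ is bounded on $X-U$,
part 1 follows.

At time $T/2$, a ball of radius $\sqrt{T/2}$ about $y$ has volume at least
$C^{-1}\prod_j\rho_j(y)^{-1}$. By (\ref{nash}), the function
$\NN^*+\sum_j\ell_j+n\log t$ is bounded below at that time, and is a
supersolution. Part 2 follows from this and the monotonicity of
$\NN_{x,t}$.
\end{proof}

\section{Preservation of the cusp symmetries}

In this section we construct approximate Hamiltonians for the rotations
about the $D_i$, and follow them up to the singular time. Fix
$t_0\in[T/2,T)$ and put $\tau_0=T-t_0$. From now on, $C$ may depend on
$t_0$, while $C_0$ denotes constants that do not.

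The first lemma uses the familiar fact that a collapsed metric with bounded
derivatives is very nearly invariant; compare \cite{Auvray,CFG}. We say
that a tensor is $O(\rho_i^{-\infty})$ if it and each of its covariant
derivatives are $O(\rho_i^{-N})$ for every $N$.

\begin{lemma}\label{ham}
For each $i$ there is a function $\mu_i>0$ on $X$ such that, at time
$t_0$,\\
1. $\log(\rho_i\mu_i)$ is tame, and its gradient tends to zero as
$\rho_i\to\infty$.\\
2. $\nabla^{2,0}\mu_i=O(\rho_i^{-\infty})$.
\end{lemma}

\begin{proof}
In an adapted chart that meets $D_i$, put
$\zeta=z^i\frac{\partial}{\partial z^i}$. On an overlap, two such vector
fields differ by $z^i$ times a holomorphic vector field tangent to $D$.
Vector fields tangent to $D$ are tame, so the difference is
$O(\rho_i^{-\infty})$. Patch the local fields with a partition of unity on
$\Xb$ to get a vector field $\zeta_i$ near $D_i$, and put
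$\mu_i=\re(\zeta_i\varphi)$ there. By Lemma \ref{asymp}, $\mu_i$ is
positive and satisfies part 1 in a neighborhood of $D_i$. Using a cutoff
function on $\Xb$, interpolate between $\mu_i$ and the constant $1$ away
from $D_i$.

In a chart, write $\chi=\ddb\psi$ with $\psi$ smooth, and put
$m=\zeta(\varphi+\tau_0\psi)$. Then $g^{p\bar q}m_{\bar q}=\zeta^p$ is
holomorphic, so $m_{\bar p\bar q}=0$. For part 2 it suffices to show that
\begin{equation}\label{mum}
\mu_i-m=O(\rho_i^{-\infty}).
\end{equation}
The terms $(\zeta_i-\zeta)\varphi$ and $\zeta\psi$ are
$O(\rho_i^{-\infty})$. What remains is
$\im(\zeta\varphi)=-\frac12Y\varphi$, where $Y=\partial/\partial\arg z^i$.
Both $d\varphi$ and $(\log|z^i|)Y$ are tame, and $Y\log|z^i|=0$. Hence
$Y^N\varphi=O(\rho_i^{-N})$ for each $N\ge1$. The first derivative of a
$2\pi$-periodic function is bounded by a constant times the supremum of its
$N$-th derivative. Thus $Y\varphi=O(\rho_i^{-N})$.

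The same argument applies after differentiating by the vector fields
$(\log|z^j|)z^j\partial_{z^j}$ for the cusp coordinates, the coordinate
fields for the other coordinates, and their conjugates. These commute with
$Y$, and they form a tame frame with tame dual frame. This proves
(\ref{mum}).
\end{proof}

Extend $\mu_i$ to a bounded caloric function on $X\times[t_0,T)$. The
inequality $|\nabla\mu_i|\le C\mu_i$ is preserved, since $|\nabla\mu_i|$
is a subsolution. Hence
$\square(\log\mu_i+\ell_i)=|\nabla\log\mu_i|^2$ is bounded, and
$|\square\mu_i^r|\le C_r\mu_i^r$ for each $r\in\R$. It follows that
\begin{equation}\label{mubounds}
C^{-1}e^{-\ell_i}\le\mu_i\le Ce^{-\ell_i},\qquad
\E_s\mu_i^r\le C_r\,\mu_i(x,t)^r\quad(t_0\le s<t).
\end{equation}
In particular $\mu_i\le C\tau$, by Theorem \ref{location}.

\begin{theorem}\label{persist}
For each $N\ge0$ there is a constant $C_N$ so that for every basepoint
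$(x,t)$ and every $s\in[t_0,t)$,
\[
\E_s|\nabla^{2,0}\mu_i|^2\le C_N(t-s)^{-n}\mu_i(x,t)^N .
\]
\end{theorem}

\begin{proof}
Put $\bar\ell_j=\ell_j(x,t)$ and
\[
\lambda=-(N+2)\sum_j\sqrt{1+(\ell_j-\bar\ell_j)^2}.
\]
Then $|\nabla\lambda|\le C$. Lemma \ref{super}, applied to $\ell_j$ with
$2b=\pm k(N+2)$, gives $k(N+2)|\Delta\ell_j|\le R+C$ on $X\times[0,T)$.
Hence $\partial_t\lambda\le R+C$. By Theorem \ref{mono}, the integral
$\int|\nabla^{2,0}\mu_i|^2e^\lambda\omega^n$ at time $s$ is at most $C$
times its value at time $t_0$.

At time $t_0$ we have $\ell_j=\log\rho_j+O(1)$. The volume form contains a
factor comparable to $\rho_j^{-2}d\rho_j$ in each cusp direction. Using
Lemma \ref{ham} and the variables $u_j=\log\rho_j$, we conclude that at
time $s$,
\begin{align}\label{weighted}
\int_X|\nabla^{2,0}\mu_i|^2e^\lambda\omega^n
&\le C\int_{\R^k}e^{-Nu_i-\sum_ju_j-(N+2)\sum_j|u_j-\bar\ell_j|}\,du\\
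&\le Ce^{-N\bar\ell_i-\sum_j\bar\ell_j}.\notag
\end{align}

Let $z$ be the point in (\ref{gauss}). Since $\ell_j$ is uniformly
Lipschitz and $\E_s\ell_j=\bar\ell_j$, we have
$|\ell_j(y,s)-\bar\ell_j|\le C(1+d_s(z,y))$. Hence
$\lambda(y,s)\ge-d_s(z,y)^2/(9T)-C$. By (\ref{gauss}) and Corollary
\ref{conc},
\[
K(x,t;y,s)\le C(t-s)^{-n}e^{\sum_j\bar\ell_j}e^{\lambda(y,s)} .
\]
Combining this with (\ref{weighted}) and (\ref{mubounds}) gives the result.
\end{proof}

\section{Rescaling limits}

In this section we show that $H$ is asymptotically constant, and deduce
part 1 of Theorem \ref{main}. Given a basepoint $(x,t)$, put
\begin{equation}\label{udef}
u_i=\frac{\mu_i}{\mu_i(x,t)},\qquad u=\sum_ia_iu_i .
\end{equation}
These functions are caloric on $[t_0,T)$. In the estimates below,
$\tau=T-t$ refers to the time of the basepoint. We write $o(1)$ for a
quantity that goes to zero as $t\to T$ with $t_0$ fixed, uniformly in $x$.
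By Theorem \ref{persist}, for all $N$ and $N'$,
\begin{equation}\label{usmall}
\int_{t_0}^{t-\tau^N}\E_s|\nabla^{2,0}u|^2\,ds\le C_{N,N'}\,\tau^{N'} .
\end{equation}

\begin{lemma}\label{close}
If $\tau_0$ is small enough then for $s\in[t_0,t)$,
\[
\E_s|\nabla(v-u)|^2+\int_{t_0}^s\E_{s'}|\nabla^{2,0}(v-u)|^2\,ds'
\le C_0\tau_0+o(1).
\]
\end{lemma}

\begin{proof}
By (\ref{boch1}), it is enough to treat $s=t_0$. We have
\begin{equation}\label{split}
\nabla(v-u)=\nabla\Big(v-\sum_ia_i\log\mu_i\Big)
+\sum_ia_i(1-u_i)\nabla\log\mu_i .
\end{equation}
By Lemmas \ref{asymp} and \ref{ham}, there is a neighborhood $U$ of $Z$ on
which the first term has squared norm at most $C_0\tau_0$, and on which
$|\nabla\log\mu_i|^2\le C_0$. Both gradients are bounded by $C$ on all of
$X$. Since $\E_{t_0}u_i^4\le C$, Corollary \ref{conc} gives
$\E_{t_0}\big((1+u_i^2)1_{X-U}\big)=o(1)$. Now $\E_{t_0}u_i=1$, so by
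(\ref{poincare}),
\[
\E_{t_0}(u_i-1)^2\le2\tau_0\E_{t_0}\big(u_i^2|\nabla\log\mu_i|^2\big)
\le C_0\tau_0\big(1+\E_{t_0}(u_i-1)^2\big)+o(1).
\]
For small $\tau_0$ we get $\E_{t_0}(u_i-1)^2\le C_0\tau_0+o(1)$. Insert this
in (\ref{split}).
\end{proof}

\begin{theorem}\label{Hconst}
We have $\limsup_{t\to T}\sup_XH\le A$. For each $N\ge2$, we have
$\E_sH\to A$ as $t\to T$, uniformly in $x\in X$ and
$s\in[t-\tau,t-\tau^N]$.
\end{theorem}

\begin{proof}
By Lemma \ref{asymp} and Corollary \ref{conc},
$|\E_{t_0}H-A|\le C_0\tau_0+o(1)$. By (\ref{Heq}), we have
$H(x,t)\le\E_{t_0}H$ and
\[
\E_{t_0}H-\E_sH=\int_{t_0}^s\E_{s'}|\nabla^{2,0}v|^2\,ds' .
\]
If $s\le t-\tau^N$ then the right-hand side is at most $C_0\tau_0+o(1)$, by
(\ref{usmall}) and Lemma \ref{close}. Let $t\to T$, and then let
$t_0\to T$.
\end{proof}

To apply this to type-II limits, we need a lower bound on the maximal
curvature at every late time. It comes from the following lemma.

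\begin{lemma}\label{peak}
Let $w$ be caloric on $X\times[t-2\theta,t]$, with $|\nabla w|\le1$ and
$|\Delta w|\le b$, where $b^2\theta\le1$. If $w(\cdot,t)$ attains its
maximum at $x$ then $\E_{t-\theta}|\nabla w|^2\le C(b^2\theta)^{1/3}$.
\end{lemma}

\begin{proof}
Normalize so that $w(x,t)=0$. From $\square w^2\ge-2$ and
$\square w^4\ge-12w^2$, we get $\E_{t-2\theta}w^4\le C\theta^2$. At time
$t-2\theta$, the function $\widehat w=2b\theta-w$ is nonnegative, has mean
$2b\theta$, and has fourth moment at most $C\theta^2$. By H\"older's
inequality,
\[
\E_{t-2\theta}\widehat w^2\le
(\E_{t-2\theta}\widehat w)^{2/3}(\E_{t-2\theta}\widehat w^4)^{1/3}
\le C\theta(b^2\theta)^{1/3}.
\]
The left-hand side is at least $2\int_{t-2\theta}^t\E_s|\nabla w|^2ds$,
and the integrand is nonincreasing in $s$.
\end{proof}

\begin{corollary}\label{rate}
$\lim_{t\to T}(T-t)^2\sup_XR=A$.
\end{corollary}

\begin{proof}
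The upper bound follows from that for $H$. Since $v\to-\infty$ along $D$,
we can take $x$ to be a maximum point of $v(\cdot,t)$. By (\ref{basic}) and
Lemma \ref{peak}, $\E_s|\nabla v|^2\le C\tau^{1/3}$ at $s=t-\tau^3$. Theorem
\ref{Hconst} now gives $(T-s)^2\E_sR\to A$. Every time $s$ close to $T$
arises in this way.
\end{proof}

\begin{theorem}\label{steady}
Consider a rescaling limit with $Q_j\tau_j^2\to\Lambda\in(0,\infty]$, where
$\tau_j=T-t_j$. After subtracting constants and passing to a subsequence,
the functions $f_j=v/\tau_j$ converge to a function $f$ that satisfies
(\ref{soliton}).
\end{theorem}

\begin{proof}
On a bounded interval of rescaled time, $\tau/\tau_j\to1$. The function
$f_j$ is caloric for $g_j$. By (\ref{basic}), $|\nabla f_j|^2_{g_j}$ and
$|\partial_sf_j|$ are at most $C(Q_j\tau_j^2)^{-1}$. By interior estimates,
a subsequence converges smoothly, modulo constants, to a caloric function
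$f$. Since $Q_j\tau_j\to\infty$, equation (\ref{veq}) becomes
$\Ric(\omega_\infty)+\ddb f=0$ in the limit. If $\Lambda=\infty$ then $f$
is constant, the limit is Ricci-flat, and we are done.

Suppose that $\Lambda<\infty$. Let $(x,t)$, depending on $j$, be the images
in $X\times[0,T)$ of a fixed point of the limit. There is some $c>0$ such
that on the backward parabolic neighborhood of $(x,t)$ of radius $c\tau$,
\[
|\Rm|\le C\tau^{-2},\qquad|\nabla H|\le C\tau^{-1},\qquad
|\partial_tH|\le C\tau^{-2}.
\]
Given a small $\epsilon>0$, let $\eta$ be a standard cutoff function of the
time-dependent distance from $x$, supported in the ball of radius
$\epsilon\tau$. By Laplacian comparison,
$\square\eta\le C_\epsilon\tau^{-2}$ in the weak sense. Hence
$\E_{t-\tau^3}\eta\ge1-C_\epsilon\tau$. As $H$ is globally bounded,
\[
|H(x,t)-\E_{t-\tau^3}H|\le C\epsilon+C_\epsilon\tau .
\]
By Theorem \ref{Hconst}, $H(x,t)\to A$. Thus $R+|\nabla f|^2=A/\Lambda$
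everywhere on the limit. On the other hand, (\ref{boch1}) and (\ref{boch2})
give $\square(R+|\nabla f|^2)=-|\nabla^{2,0}f|^2$. Therefore
$\nabla^{2,0}f=0$, and so $\Ric+\nabla^2f=0$.
\end{proof}

In Hamilton's construction, $Q_j\ge\frac12\sup_X|\Rm|(\cdot,t_j)$. By
Corollary \ref{rate}, $Q_j\tau_j^2$ is then bounded away from zero, and
Theorem \ref{steady} applies to a subsequence. Part 1 of Theorem
\ref{main} is now proved.

\section{Noncollapsing}

In this section $D$ is smooth. By Lemma \ref{strata} it is connected, so
we drop the index $i$. We bound the entropy at the scale $\tau$, and prove
part 2 of Theorem \ref{main}.

By Lemma \ref{close}, we can fix $t_0$ so that for $t$ near $T$ and all
$s\in[t_0,t)$,
\begin{equation}\label{sixteen}
\E_s|\nabla(v-u)|^2\le A/16 .
\end{equation}
Let $x_t$ be a maximum point of $\mu(\cdot,t)$, and use $(x_t,t)$ as the
basepoint. By Theorem \ref{location} and (\ref{mubounds}), $\mu(x_t,t)$ is
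comparable to $\tau$. Corollary \ref{conc} gives
\begin{equation}\label{crude}
\NN_{x_t,t}(\theta)\ge\log\tau-C .
\end{equation}

On $X\times[t-\tau,t]$ we have $u\le C$ and $|\nabla u|\le C$. At time
$t_0$ we have $R+2b\Delta u-b^2|\nabla u|^2\ge-C(1+b^2u^2)$. By Lemma
\ref{super} and (\ref{mubounds}), this persists with a larger $C$. Taking
$b=\pm\tau^{-1}$ gives $|\Delta u|\le C\tau^{-1}$ on $X\times[t-\tau,t]$.
Lemma \ref{peak} now implies that
\begin{equation}\label{tip}
\E_{t-\theta}|\nabla u|^2\le C(\theta/\tau^2)^{1/3}\qquad
(0<\theta\le\tau^2).
\end{equation}
Thus the divergence-free vector field $\xi=J\nabla u$ almost vanishes at the
basepoint. We show next that it almost preserves the heat kernel.

\begin{lemma}\label{invariant}
For $t$ near $T$, we have $\int_{t_0}^{t-\tau^2}\E_s(\xi F)^2\,ds\le1$.
\end{lemma}

\begin{proof}
The range of integration is covered by $O(\log\tau^{-1})$ intervals
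$I=[t-2\theta,t-\theta]$ with $\tau^2\le\theta\le(t-t_0)/2$. It suffices to
bound the integral over each $I$ by $\tau$.

By (\ref{gauss}) and (\ref{crude}), $F\ge\log\tau-C$. Put
$\Delta_F=\Delta-\langle\nabla F,\nabla\cdot\rangle$. On $I$, inequality
(\ref{harnack}) gives $2\Delta_FF+|\nabla F|^2\le B$, where
$B=C\theta^{-1}\log\tau^{-1}$. Multiplying by $\phi^2$ and integrating by
parts, for any bounded Lipschitz function $\phi$ we get
\begin{equation}\label{hardy}
\E_s(\phi^2|\nabla F|^2)\le16\E_s|\nabla\phi|^2+2B\E_s\phi^2 .
\end{equation}

Let $\gamma$ be a smooth real function with compact support in the
interior of $X\times I$, normalized by $\int_I\E_s\gamma^2ds=1$. Solve
$\square w=\gamma$ on $[t-2\theta,t]$, with zero initial value. Taking
$\phi=|\nabla w|$ in (\ref{hardy}) gives
$\E_s(\Delta_Fw)^2\le C\E_s|\nabla^2w|^2+CB\E_s|\nabla w|^2$ on $I$. Hence
on $I$,
\begin{align*}
\frac{d}{ds}\E_s|\nabla w|^2
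&=-2\E_s|\nabla^2w|^2-2\E_s(\gamma\Delta_Fw)\\
&\le-\E_s|\nabla^2w|^2+CB\E_s|\nabla w|^2+C\E_s\gamma^2 .
\end{align*}
After $I$, the derivative equals $-2\E_s|\nabla^2w|^2$. By Gronwall's
inequality there is a constant $C_1$ with
\begin{equation}\label{wbound}
\sup_s\E_s|\nabla w|^2+\int_{t-2\theta}^t\E_s|\nabla^2w|^2\,ds
\le\tau^{-C_1}.
\end{equation}

The last term in (\ref{boch1}) is real. Taking imaginary parts there gives
$|\square(\xi w)-\xi\gamma|\le C|\nabla^{2,0}u||\nabla^2w|$. Also
$\E_s(\xi\gamma)=\E_s(\gamma\,\xi F)$. Therefore, for $N>2$,
\[
\left|\int_I\E_s(\gamma\,\xi F)\,ds\right|\le|\E_{t-\tau^N}(\xi w)|
+C\int_{t-2\theta}^{t-\tau^N}\E_s\big(|\nabla^{2,0}u||\nabla^2w|\big)\,ds .
\]
Choose $N$ large in terms of $C_1$. By (\ref{usmall}), (\ref{tip}) and
(\ref{wbound}), the right-hand side is at most $\tau^{1/2}$ for $t$ near
$T$. Now take the supremum over $\gamma$.
\end{proof}

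\begin{theorem}\label{noncollapse}
For $t$ near $T$, we have $\NN_{x_t,t}(\tau^2)\ge-C$.
\end{theorem}

\begin{proof}
Put $\theta_0=\max(1,4n/A)\tau^2$. Since $\E_{t-\theta_0}R\le n/\theta_0$,
Theorem \ref{Hconst} gives $\E_{t-\theta_0}|\nabla v|^2\ge A/2$ for $t$ near
$T$. By (\ref{sixteen}) and the monotonicity of $\E_s|\nabla u|^2$, we have
$\E_s|\xi|^2\ge A/5$ for $s\in[t_0,t-\theta_0]$. On this interval, put
\[
e=\frac{\xi}{(\E_s|\xi|^2)^{1/2}},\qquad
\beta=\E_s\left((\xi F)^2+(1+|\nabla u|^2)|\nabla^2u|^2\right).
\]
We have $\square|\nabla u|^2=-2|\nabla^2u|^2$ and
$\square|\nabla u|^4\le-4|\nabla u|^2|\nabla^2u|^2$, while
$\E_{t_0}|\nabla u|^4\le C$ by (\ref{mubounds}). Together with Lemma
\ref{invariant}, this shows that $\int\beta\,ds\le C$.

In a real orthonormal frame, the weighted Bochner formula for the
divergence-free field $e$ gives
\[
\E_s(\Ric+\nabla^2F)(e,e)=\E_s\left((eF)^2-\nabla_ae_b\nabla_be_a\right)
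\le C\beta .
\]
Applying (\ref{poincare}) to $|e|^2$ gives $\E_s|e|^4\le1+C\theta\beta$. Put
$S=\Ric+\nabla^2F-\frac{g}{2\theta}$. Expanding
$|S+\frac1{2\theta}e\otimes e|^2\ge0$, we obtain
\[
\E_s|S|^2\ge-\frac1\theta\E_sS(e,e)-\frac{1}{4\theta^2}\E_s|e|^4
\ge\frac1{4\theta^2}-\frac{C\beta}{\theta}.
\]
By (\ref{Wmono}), $\WW'(\theta)\le-\frac1{2\theta}+C\beta$. From
(\ref{crude}) and $R\ge-C$, we have $\WW(t-t_0)\ge\log\tau-C$. Hence
\[
\NN_{x_t,t}(\tau^2)\ge\WW(\theta_0)\ge
\log\tau+\frac12\log\frac{t-t_0}{\theta_0}-C\ge-C' . \qedhere
\]
\end{proof}

Now let $t_j\to T$, and rescale by $\tau_j^{-2}$ about $(x_{t_j},t_j)$. The
Nash entropies at scale one are bounded below, by Theorem
\ref{noncollapse}. Under this hypothesis, \cite{Bamler2} and
\cite[Section 2.1]{Bamler3} provide a subsequential $\mathbb F$-limit with
the following properties. Its singular set has parabolic Minkowski
codimension at least four. Its regular part is a Ricci flow spacetime, whose
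time slices are connected and have full measure for the limiting conjugate
heat kernel $\nu_s$. The metrics and heat kernels converge smoothly there.

Along a subsequence, the complex structures and the functions $f_j$
converge on the regular part. Theorem \ref{steady} applies near each regular
point, so (\ref{soliton}) holds with $\Lambda=1$. By (\ref{sixteen}) and
(\ref{tip}), for small $\epsilon>0$,
\[
\int|\nabla f|^2\,d\nu_{-\epsilon}\le\frac A8+C\epsilon^{1/3}\le\frac A2 .
\]
Hence $\int R\,d\nu_{-\epsilon}\ge A/2$, and the soliton is not Ricci-flat.
This establishes part 2 of Theorem \ref{main}.

\section{Curvature blowup rate}

In this section we show that a polynomial curvature bound restricts the
topology of $X$. We end with examples.

\begin{theorem}\label{topology}
Suppose that $D$ is smooth and that $-[K_{\Xb}+D]=\kappa[D]$ with
$\kappa>0$. If $\liminf_{t\to T}\tau^N\sup_X|\Rm|<\infty$ for some $N$, then
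$X$ is homotopy equivalent to a CW complex of dimension at most $n-1$.
\end{theorem}

\begin{proof}
Choose the Hermitian metric so that $\chi=\kappa\ddb\rho$. Put
\[
w=\dot\varphi-\kappa\rho,\qquad
\Phi=v-\tau w+n\tau=\varphi+\tau\kappa\rho .
\]
Then $w$ is caloric and $\ddb w=-\Ric(\omega)$. At each time, $\Phi$ is an
exhaustion function with $\ddb\Phi=\omega$. Consider the complex-valued
functions
\[
\Psi_1=\mu_{\bar p}v_p-\tau\Delta\mu-\mu,\qquad
\Psi_2=\mu_{\bar p}w_p-\Delta\mu-\kappa .
\]
By (\ref{boch1}), (\ref{boch2}) and (\ref{veq}),
\begin{equation}\label{Psieq}
\square\Psi_1=-\mu_{\bar p\bar q}v_{pq},\qquad
\square\Psi_2=-\mu_{\bar p\bar q}w_{pq}.
\end{equation}
At time $t_0$, both functions are $O(\rho^{-\infty})$. To see this, use
(\ref{mum}) to replace $\mu$ by $m$. Modulo $O(\rho^{-\infty})$, we have
$m=\zeta\varphi$, $\zeta\rho=-1$ and
$\Delta m=\nabla_p\zeta^p=\zeta\dot\varphi$.

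We may assume that $N\ge2$. By the doubling-time estimate, there are
$c>0$ and a sequence of times $t\to T$ such that $|\Rm|\le C\tau^{-N}$ on
$[t-c\tau^N,t]$. We work at these times. Call a sequence of tensors
{\em moderate} if each covariant derivative, of order zero or more, is
$O(\mu^{-r})$ for some $r$. Call it {\em negligible} if each is $O(\mu^r)$
for every $r$. Recall that $\mu\le C\tau$ and $|\nabla\log\mu|\le C$. By
interpolation along geodesics, a moderate tensor whose norm is $O(\mu^r)$
for every $r$ is negligible.

By (\ref{mubounds}), we have
$|\nabla w|^2(x,t)\le\E_{t_0}|\nabla w|^2\le C\mu(x,t)^{-2}$ for every
basepoint. Shi's estimates and interior estimates for the heat equation then
show that $\Rm$, $\mu$, $dv$ and $dw$ are moderate. The tensor
$h=\nabla^{2,0}\mu$ solves the Lichnerowicz heat equation, so
$\square|h|^2\le C|\Rm||h|^2$. Hence $\E_s|h|^2\le C\E_{t-c\tau^N}|h|^2$ for
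$s\in[t-c\tau^N,t)$. By Theorem \ref{persist},
\[
\sup_{t_0\le s<t}\E_s|h|^2\le C_r\,\mu(x,t)^r
\]
for every $r$. In particular, $h$ is negligible. From (\ref{Psieq}) and
(\ref{boch1}),
\[
|\Psi_2(x,t)|\le\E_{t_0}|\Psi_2|+
\left(\int_{t_0}^t\E_s|h|^2\,ds\right)^{1/2}
\left(\E_{t_0}|\nabla w|^2\right)^{1/2}.
\]
Using (\ref{mubounds}), we see that $\Psi_2$ is negligible. The same goes
for $\Psi_1$, and so for
\[
\Psi=\Psi_1-\tau\Psi_2=\mu_{\bar p}\Phi_p-\mu+\tau\kappa .
\]

Evaluating $\Psi$ at a maximum point of $\mu$ gives
$\max\mu=\tau\kappa+O(\tau^\infty)$. Let $y$ be any critical point of
$\Phi$. Then also $\mu(y)=\tau\kappa+O(\tau^\infty)$. Thus the critical set
is compact, and near it, moderate tensors are bounded by powers of
$\tau^{-1}$. Since $\mu(y)$ is within $O(\tau^\infty)$ of the maximum,
Taylor's formula gives $\nabla\mu=O(\tau^\infty)$ and
$\nabla^2\mu\le O(\tau^\infty)$ at $y$. From $\Psi_2$ we then get
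$\Delta\mu(y)=-\kappa+O(\tau^\infty)$.

Choose a unitary frame at $y$ in which $-\mu_{p\bar q}$ is diagonal, with
eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Then
$\lambda_1\ge\kappa/n-o(1)$ and $\lambda_n\ge-o(1)$. Taking the
$(2,0)$-Hessian of $\Psi$ at $y$ gives, with no summation,
\[
(\lambda_p+\lambda_q)\Phi_{pq}=O(\tau^\infty).
\]
Hence $\Phi_{1q}=O(\tau^\infty)$ for every $q$. As a quadratic form on
$\C^n$, the real Hessian of $\Phi$ at $y$ is
$2|Y|^2+2\re(\Phi_{pq}Y^pY^q)$. The second term changes sign under
$Y\mapsto\sqrt{-1}Y$, so it is nonnegative on a real $(n-1)$-dimensional
subspace of $\{Y^1=0\}$. Add the first complex coordinate line to this
subspace. For $t$ near $T$, we obtain a real $(n+1)$-dimensional subspace on
which the Hessian is positive definite.

Fix such a time. A $C^2$-small, compactly supported perturbation of $\Phi$
is a Morse exhaustion function whose critical points all have index at most
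$n-1$. The conclusion follows from Morse theory.
\end{proof}

Under the hypotheses of part 3 of Theorem \ref{main}, it follows that
$\tau^N\sup_X|\Rm|\to\infty$ for every $N$. A type-II limit then has
$\Lambda=\infty$, and so is Ricci-flat. The proof of Theorem \ref{main} is
complete.

\begin{example}\label{caoexample}
Let $\Xb=\C P^n$, and let $D$ be a union of $k$ hyperplanes in general
position, with $1\le k\le n$. Every superstandard metric satisfies
(\ref{extinct}) for some $T$, so all of its type-II limits are gradient steady
solitons.

Suppose that $k=1$ and that the metric on $X=\C^n$ is $U(n)$-invariant.
Write $\omega=\ddb P(\log|z|^2)$, put $x=P'$, and regard $\psi=P''-x$ as a
function of $x$. Then $\psi=O(x^2)$ at the origin, and
$R=-x^{1-n}(x^{n-1}\psi)''$. The curvature components are linear
combinations of $\psi''$, $\psi'/x$ and $\psi/x^2$. Integrating twice shows
that $|\Rm|\le C\sup|R|\le C\tau^{-2}$. The origin is a pole, so the
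rescalings by $\tau^{-2}$ about it have smooth complete subsequential
limits. By Theorem \ref{steady}, each limit is a $U(n)$-invariant steady
soliton. Its potential is invariant, so $R=A$ at the origin. The soliton ODE
has a unique such solution \cite{Cao1}. Hence the rescaled flows converge to
Cao's soliton as $t\to T$. For $n=1$ this is the cigar.
\end{example}

\begin{example}
Let $D\subset\C P^n$ be a smooth hypersurface of degree $d$, with
$2\le d\le n$. Again, every superstandard metric satisfies (\ref{extinct}).
The Milnor fiber of the cone over $D$ is a $d$-fold cover of $X$, and its
$n$-th Betti number is $(d-1)^{n+1}>0$. Hence all three parts of Theorem
\ref{main} apply. At the length scale $T-t$ one sees a possibly singular
steady soliton that is not Ricci-flat. The type-II limits are Ricci-flat and
nonflat, and they occur at a scale smaller than any power of $T-t$.
\end{example}

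\begin{thebibliography}{99}

\bibitem{Auvray} H. Auvray, \emph{Asymptotic properties of extremal K\"ahler
metrics of Poincar\'e type}, Proc. London Math. Soc. 115 (2017).

\bibitem{Bamler1} R. Bamler, \emph{Entropy and heat kernel bounds on a Ricci
flow background}, arXiv:2008.07093.

\bibitem{Bamler2} R. Bamler, \emph{Compactness theory of the space of super
Ricci flows}, Invent. Math. 233 (2023).

\bibitem{Bamler3} R. Bamler, \emph{Structure theory of non-collapsed limits
of Ricci flows}, arXiv:2009.03243.

\bibitem{Bamler4} R. Bamler, \emph{On the fundamental group of non-collapsed
ancient Ricci flows}, arXiv:2110.02254.

\bibitem{Brendle1} S. Brendle, \emph{Rotational symmetry of self-similar
solutions to the Ricci flow}, Invent. Math. 194 (2013).

\bibitem{Brendle2} S. Brendle, \emph{Ancient solutions to the Ricci flow in
dimension 3}, Acta Math. 225 (2020).

\bibitem{Cao1} H.-D. Cao, \emph{Existence of gradient K\"ahler-Ricci
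solitons}, in Elliptic and parabolic methods in geometry, A K Peters (1996).

\bibitem{Cao2} H.-D. Cao, \emph{Limits of solutions to the K\"ahler-Ricci
flow}, J. Diff. Geom. 45 (1997).

\bibitem{CMZ} P.-Y. Chan, Z. Ma and Y. Zhang, \emph{Ancient Ricci flows with
asymptotic solitons}, arXiv:2106.06904.

\bibitem{CLS} A. Chau, K.-F. Li and L. Shen, \emph{K\"ahler-Ricci flow of cusp
singularities on quasi projective varieties}, arXiv:1708.02717.

\bibitem{CFG} J. Cheeger, K. Fukaya and M. Gromov, \emph{Nilpotent structures
and invariant metrics on collapsed manifolds}, J. Amer. Math. Soc. 5 (1992).

\bibitem{CF} O. Chodosh and F. Fong, \emph{Rotational symmetry of conical
K\"ahler-Ricci solitons}, arXiv:1304.0277.

\bibitem{DWW} X. Dai, X. Wang and G. Wei, \emph{On the variational stability
of K\"ahler-Einstein metrics}, Comm. Anal. Geom. 15 (2007).

\bibitem{DH} P. Daskalopoulos and R. Hamilton, \emph{Geometric estimates for
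the logarithmic fast diffusion equation}, Comm. Anal. Geom. 12 (2004).

\bibitem{DdP} P. Daskalopoulos and M. del Pino, \emph{Type II collapsing of
maximal solutions to the Ricci flow in $\R^2$}, Ann. Inst. H. Poincar\'e Anal.
Non Lin\'eaire 24 (2007).

\bibitem{DS} P. Daskalopoulos and N. Sesum, \emph{Type II extinction profile
of maximal solutions to the Ricci flow in $\R^2$}, J. Geom. Anal. 20 (2010).

\bibitem{DGL} E. Di Nezza, V. Guedj and C. H. Lu, \emph{K\"ahler-Ricci flow:
from divisors to cusps}, arXiv:2606.15816.

\bibitem{Fujita} K. Fujita, \emph{Simple normal crossing Fano varieties and
log Fano manifolds}, Nagoya Math. J. 214 (2014).

\bibitem{Hamilton1} R. Hamilton, \emph{Eternal solutions to the Ricci flow},
J. Diff. Geom. 38 (1993).

\bibitem{Hamilton2} R. Hamilton, \emph{The formation of singularities in the
Ricci flow}, Surveys in Differential Geometry II, International Press (1995).

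\bibitem{HN} H.-J. Hein and A. Naber, \emph{New logarithmic Sobolev
inequalities and an $\epsilon$-regularity theorem for the Ricci flow}, Comm.
Pure Appl. Math. 67 (2014).

\bibitem{JS} W. Jian and J. Song, \emph{Type I estimates for the
K\"ahler-Ricci flow I}, arXiv:2609.39620.

\bibitem{LT} L. Lavoyer and A. Thompson, \emph{Linear stability of steady and
expanding K\"ahler-Ricci solitons}, arXiv:2609.21472.

\bibitem{Lott} J. Lott, \emph{On the long-time behavior of type-III Ricci flow
solutions}, Math. Ann. 339 (2007).

\bibitem{LZ} J. Lott and Z. Zhang, \emph{Ricci flow on quasiprojective
manifolds}, Duke Math. J. 156 (2011), arXiv:0906.4496.

\bibitem{NO} K. Naff and T. Ozuch, \emph{Linear stability and instability of
K\"ahler Ricci solitons}, arXiv:2511.15885.

\bibitem{Norimatsu} Y. Norimatsu, \emph{Kodaira vanishing theorem and Chern
classes for $\partial$-manifolds}, Proc. Japan Acad. Ser. A 54 (1978).

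\bibitem{Perelman} G. Perelman, \emph{The entropy formula for the Ricci flow
and its geometric applications}, arXiv:math/0211159.

\bibitem{RZ} F. Rochon and Z. Zhang, \emph{Asymptotics of complete K\"ahler
metrics of finite volume on quasiprojective manifolds}, Adv. Math. 231 (2012).

\bibitem{ST} N. Sesum and G. Tian, \emph{Bounding scalar curvature and
diameter along the K\"ahler Ricci flow (after Perelman)}, J. Inst. Math.
Jussieu 7 (2008).

\bibitem{Zhang} Z. Zhang, \emph{Scalar curvature behavior for finite-time
singularity of K\"ahler-Ricci flow}, Michigan Math. J. 59 (2010).

\end{thebibliography}

\end{document}
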